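\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\title{Block structures of Pad\'e tables\\ and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pad\'e table of a power series determines a tiling of a quadrant
by squares. We show that, away from characteristic two, every affine
scheme of finite type over $\bZ$ is the space of series with a given
tiling, up to generic free parameters. Recognizing the tilings which
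occur is therefore exactly as hard as solving polynomial equations.
We also show that the number of block structures up to order $N$ is
$2^{\Theta(N\log N)}$ for Pad\'e tables, but $2^{\Theta(N^2)}$ for
tables of best uniform rational approximations.
\end{abstract}

\section{Introduction}

Pad\'e approximants are the rational functions of given degrees which
match a power series to the highest order. Their degeneracies play a
role in numerical analysis \cite{Gra72, BGM96} and, under the name of
number walls, in Diophantine approximation \cite{ANL21}. The Toeplitz
determinants which detect these degeneracies also appear in the
quantum cohomology of flag varieties \cite{Rie03}.

The \emph{Pad\'e table} of $f = 1 + f_1 z + f_2 z^2 + \cdots$ is the
array of its approximants $[m/n]$, indexed by
$(m,n) \in \bZ_{\ge 0}^2$. By a classical theorem of Frobenius and
Pad\'e, equal entries fill squares. The resulting tiling of the
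quadrant is the \emph{block structure} of $f$. There is a parallel
theorem for the \emph{Walsh table} of a real continuous function on
$[-1,1]$, whose entries are the best uniform rational approximations;
see Trefethen \cite{Tre84} for a comparison of the two.

The converse problem, which goes back at least to \cite{Tre84}, is to
determine which tilings occur. It is known, and easy to see, that some
tilings do not occur in Pad\'e tables (Example \ref{eg:small}). We are
not aware of an earlier description or count of those which do.

A tiling is \emph{of finite type} if all but finitely many of its
squares have side one and none is infinite. For such a tiling $T$ and
large $N$, the truncations $(f_1, \dots, f_N)$ of the series with
block structure $T$ form a locally closed subscheme
\begin{equation}
 \cR_N(T) \subset \bA^N,
\end{equation}
which we call the \emph{realization space}. Our first theorem says
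that these spaces are arbitrary.

\begin{theorem} \label{th:main}
Let $V$ be the affine scheme defined by a finite system of polynomial
equations with integer coefficients. One can construct in polynomial
time a tiling $T$ of finite type and integers $N$, $r$ such that there
is an open embedding
\begin{equation}
 \cR_N(T) \hookrightarrow V \times \bA^r
\end{equation}
over $\bZ[1/2]$ whose composition with the projection to $V$ is
surjective. Apart from the square at the corner, all squares of $T$
have side at most four.
\end{theorem}

In statements about complexity, a tiling of finite type is given by
its picture in a box $[0,N]^2$ containing all the squares of side
greater than one. Theorem \ref{th:main} determines the complexity of
the converse problem.

\begin{corollary} \label{cr:main}
Let $K$ be an infinite field of characteristic different from two.
Deciding whether a tiling of finite type is the block structure of a
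series over $K$ is polynomial-time equivalent to deciding whether a
system of polynomial equations with integer coefficients has a
solution in $K$.
\end{corollary}

Thus the problem is NP-hard over $\mathbb{C}$, complete for the
existential theory of the reals over $\mathbb{R}$, and equivalent to
Hilbert's tenth problem for the rationals over $\mathbb{Q}$. The
answer also depends on the field. For every number field $E$, Theorem
\ref{th:main} gives a tiling which occurs over a field $K$ of
characteristic zero if and only if $E$ embeds into $K$.

\begin{remark}
Theorem \ref{th:main} is modeled on the universality theorem of Mn\"ev
for point configurations \cite{Mne88}, on its algorithmic form
\cite{Sho91}, and on its scheme-theoretic form \cite{Vak06}. From
these works we borrow the reduction to elementary additions and
multiplications. The encoding of these operations is different, since
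a Toeplitz matrix has only one parameter on each diagonal.
\end{remark}

For a Pad\'e or Walsh table, let $Z$ be the set of pairs $(m,n)$ of
positive integers such that the entries at $(m-1,n-1)$ and $(m,n)$
coincide. We call $Z \cap \{ m+n \le N+1 \}$ the \emph{block structure
up to order $N$}. Let $p_K(N)$ be the number of such sets arising from
Pad\'e tables over $K$, and let $w(N)$ be the number arising from
Walsh tables. Our second theorem gives the order of growth of their
logarithms.

\begin{theorem} \label{th:main2}
Let $N \ge 1$.
\begin{enumerate}
\item
If $K$ is infinite and of characteristic different from two, then
\begin{equation}
 \tfrac12 \left\lfloor \tfrac{N+3}{2} \right\rfloor !
 \le p_K(N) \le \binom{N^3+N}{N}.
\end{equation}
In particular, $p_K(N) = 2^{\Theta(N \log N)}$.
\item
One has
$2^{\lfloor (N+3)/4 \rfloor^2} \le w(N) \le 2^{N(N+1)/2}$.
\end{enumerate}
\end{theorem}

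Hence almost all block structures of Walsh tables are impossible for
Pad\'e tables, although the two tables obey parallel block theorems.

To prove Theorem \ref{th:main}, we encode equations in the
simultaneous vanishing of coefficients of $f$ and of $1/f$. Since a
tiling prescribes whether \emph{every} Toeplitz determinant vanishes,
we must also prevent accidental zeros, over every point of $V$. This
is done by placing free parameters in the degrees which are non-zero
squares modulo seven.

We do not decide whether every tiling by finite squares occurs in a
Walsh table. It would also be interesting to know whether Theorem
\ref{th:main} holds without the large square at the corner.

Section 2 collects the classical facts that we need. In Section 3 we
introduce a family of tilings and study the associated determinants,
and in Section 4 we bring polynomial equations into a matching form.
Theorem \ref{th:main} and Corollary \ref{cr:main} are deduced in
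Section 5. The two parts of Theorem \ref{th:main2} are proved in
Sections 6 and 7.

\section{Block structures}

Let $f = \sum_k f_k z^k$ be a series over a field, with $f_0 = 1$ and
$f_k = 0$ for $k<0$. For $m,n \ge 0$ there are polynomials $P$ and
$Q \ne 0$ of degrees at most $m$ and $n$ with
$Qf - P = O(z^{m+n+1})$, and $[m/n] = P/Q$ does not depend on their
choice. Put
\begin{equation}
 C(m,n) = C_f(m,n) = \det (f_{m+i-j})_{1 \le i,j \le n},
\end{equation}
so that $C(m,0) = C(0,n) = 1$. If $C(m,n) \ne 0$, then Cramer's rule
gives a solution with $Q(0)=1$ which depends rationally on $f$, and
$f - [m/n] = O(z^{m+n+1})$.

For a tiling $T$ of $\bZ_{\ge 0}^2$ by squares, let $Z(T)$ be the set
of $(m,n)$ such that $(m-1,n-1)$ and $(m,n)$ lie in the same square.
This set determines $T$. The proof of the following theorem is
algebraic and works over any field.

\begin{theorem}[Frobenius, Pad\'e; see \cite{Gra72, BGM96}]
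\label{th:block}
The level sets of $(m,n) \mapsto [m/n]$ are finite or infinite
squares. The tiling $T$ which they form satisfies
\begin{equation}
 Z(T) = \{ (m,n) \mid C(m,n) = 0 \}.
\end{equation}
The entry in the square with smallest element $(\mu,\nu)$ has exact
type $(\mu,\nu)$, that is, its numerator and denominator in lowest
terms have degrees $\mu$ and $\nu$.
\end{theorem}

Write $g = 1/f = \sum_k g_k z^k$. The two Jacobi--Trudi formulas for a
rectangular Schur function give
\begin{equation} \label{eq:dual}
 C_f(m,n) = (-1)^{mn} C_g(n,m).
\end{equation}
In particular, $C(m,1) = f_m$ and $C(1,n) = (-1)^n g_n$.

\begin{example} \label{eg:small}
Since $C(1,3) = f_1^3 - 2 f_1 f_2 + f_3$, the tiling with
$Z(T) = \{ (1,1), (3,1) \}$ is not a block structure.
\end{example}

Let $T$ be of finite type, and assume that $N > m+n$ for all
$(m,n) \in Z(T)$. We define $\cR_N(T) \subset \bA^N$ by requiring
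$C(m,n)$ to vanish for $(m,n) \in Z(T)$, and to be invertible for all
other $(m,n)$ with $m+n \le N+1$.

\begin{lemma} \label{lm:extend}
If $K$ is an infinite field, then the $K$-points of $\cR_N(T)$ are
exactly the truncations of the series over $K$ with block structure
$T$.
\end{lemma}

\begin{proof}
For $m,n \ge 1$ and $k = m+n-1$, one has
\begin{equation} \label{eq:linear}
 C(m,n) = (-1)^{n-1} C(m-1,n-1) f_k
 + (\text{a polynomial in } f_1, \dots, f_{k-1}).
\end{equation}
Starting from a point of $\cR_N(T)$, we choose
$f_{N+1}, f_{N+2}, \dots$ in turn. For $k>N$ the coefficient of $f_k$
in \eqref{eq:linear} is non-zero by induction, so all the determinants
with $m+n-1 = k$ are non-zero once $f_k$ avoids finitely many values.
The resulting series has block structure $T$ by Theorem
\ref{th:block}, which also gives the converse.
\end{proof}

\section{Toeplitz determinants}

Fix an integer $A \ge 8$ with $A \equiv 1 \pmod 7$, and sets
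\begin{equation} \label{eq:data}
 G \subset [A, 2A) \cap 7\bZ, \qquad
 S \subset [2A+2, 3A) \cap 7\bZ.
\end{equation}
All intervals in this section consist of integers. Define
\begin{equation}
 F = \{ k \in [A,2A) \mid k \equiv 1,2,4 \ (\mathrm{mod}\ 7) \}
 \cup \bigl( [2A,\infty) \setminus S \bigr),
\end{equation}
and let $O$ be the set of positive integers outside $F \cup G$. Note
that $F$ contains every $k \ge A$ which is congruent to $1$, $2$ or
$4$ modulo $7$.

A \emph{run} is a maximal interval contained in $O$. The runs are
$[1,A-1]$, the singletons in $S$, and the following subsets of
$[A,2A)$:
\begin{equation}
 \{ 7j+3 \}, \qquad
 \begin{cases}
  [7j+5, 7j+6] & \text{if } 7j+7 \in G, \\
  [7j+5, 7j+7] & \text{if } 7j+7 \notin G.
 \end{cases}
\end{equation}
For each run $[a,b]$, take the square $[a-1,b] \times [0,b-a+1]$ and
its transpose. For the first run both are equal to $[0,A-1]^2$. The
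other squares have side at most four, and are disjoint from this
square and from each other. Filling the rest of the quadrant with unit
squares, we obtain a symmetric tiling
\begin{equation}
 T = T(A,G,S).
\end{equation}
For $1 \le n \le m$, the pair $(m,n)$ belongs to $Z(T)$ if and only if
$m$ lies in a run of length at least $n$.

\begin{proposition} \label{pr:toeplitz}
Let $u = 1 + \sum_{k \ge 1} u_k z^k$ be a series with $u_k = 0$ for
$k \in O$, and let $1 \le n \le m$.
\begin{enumerate}
\item
If $(m,n) \in Z(T)$, then $C_u(m,n) = 0$, over any commutative ring.
\item
Let $K$ be a field of characteristic different from two. Assume that
$u_k \in K^\times$ for $k \in G$, and that the $u_k$ with $k \in F$
are independent indeterminates over $K$. If $(m,n) \notin Z(T)$, then
$C_u(m,n) \ne 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rows of the matrix $(u_{m+i-j})$ correspond to the $n$ intervals
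of length $n$ which contain $m$. If $(m,n) \in Z(T)$, then one of
these intervals lies in $O$. This proves the first assertion.

For the second, note that a monomial of degree $n$ in the
indeterminates receives no contribution from terms involving the $u_k$
with $k \in G$. Each of the following conditions gives such a monomial
with a non-zero coefficient.
\begin{itemize}
\item[(a)]
\emph{$m \in F$.} The coefficient of $u_m^n$ is $1$.
\item[(b)]
\emph{There is $p$ with $p < m < p+n$ and $p, p+n \in F$.} The $n$
entries equal to $u_p$ or $u_{p+n}$ form the graph of a cyclic shift.
The coefficient of their product is $\pm 1$.
\item[(c)]
\emph{There are $a,b \ge 2$ and $\epsilon = \pm 1$ such that $a+b=n$
and the indices $m-\epsilon$, $m+\epsilon(a-1)$, $m+\epsilon(b-1)$ lie
in $F$.} A permutation $\sigma$ with $\sigma(i) \ge i-1$ for all $i$
is a product of cycles on consecutive intervals. A cycle of length
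$\ell$ has one displacement $\ell-1$, and its other displacements are
$-1$. Hence the monomial
\[
 u_{m-\epsilon}^{n-2} \, u_{m+\epsilon(a-1)} \, u_{m+\epsilon(b-1)}
\]
comes only from the orderings of two cycles of lengths $a$ and $b$.
These have the same sign, so the coefficient is $\pm 1$ or $\pm 2$.
\end{itemize}

Since $(m,n) \notin Z(T)$, we have $m \ge A$, and by (a) we may assume
that $m \notin F$. If $m \in S$, then $n \ge 2$, and (b) holds with
$p = m-1$ unless $m-1+n \in S$. In the latter case $n \ge 8$, and (b)
holds with $p = m-2$.

It remains to treat $m = 7j+r \in [A,2A)$ with
$r \in \{3,5,6,7\}$. Here $7j+1 \ge A$. Define $\rho$ by
\begin{equation}
 \begin{array}{c|ccccccc}
  n \bmod 7 & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
  \rho & 1 & 1 & 2 & 1 & 4 & 4 & 2
 \end{array}
\end{equation}
Then $p = 7j+\rho$ and $p+n$ belong to $F$, so that (b) holds whenever
\begin{equation} \label{eq:straddle}
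 \rho < r < \rho+n.
\end{equation}

Suppose that $r=3$. Then $n \ge 2$, and \eqref{eq:straddle} holds
unless $n \equiv 4, 5 \pmod 7$. In these cases (c) holds with
\begin{equation}
 (\epsilon,a,b) =
 \begin{cases}
  (1,2,n-2) & \text{if } n \equiv 4, \\
  (1,6,n-6) & \text{if } n \equiv 5 \text{ and } n \ge 12, \\
  (-1,2,3) & \text{if } n = 5.
 \end{cases}
\end{equation}

Suppose that $r \ge 5$. Then \eqref{eq:straddle} holds for all
$n \ge 4$. If $n \le 3$, the assumption $(m,n) \notin Z(T)$ means that
$7j+7 \in G$, and that $r=7$ or $n=3$. Put $x = u_{7j+7} \in K^\times$
and $y = u_{7j+4}$, and set all the other indeterminates to zero. The
determinant becomes $xy^2$, $x^2y$, $x^n$ for $r = 5,6,7$
respectively, and none of these is zero.
\end{proof}

\section{Quadratic equations}

All schemes in this section and the next are over $\bZ[1/2]$. We say
that a scheme is a \emph{stabilization} of $V$ if it is isomorphic to
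an open subscheme of some $V \times \bA^r$ which surjects onto $V$. A
stabilization of a stabilization of $V$ is a stabilization of $V$.

\begin{proposition} \label{pr:quadratic}
Given $V$ as in Theorem \ref{th:main}, one can construct in polynomial
time data $A$, $G$, $S$ as in \eqref{eq:data}, with $A$ bounded by a
polynomial in the size of the input, such that
\begin{equation} \label{eq:X}
 X = \Bigl\{ (f_a)_{a \in G} \in \bG_m^G \Bigm|
 \sum_{a,b \in G,\ a+b=s} f_a f_b = 0 \text{ for all } s \in S \Bigr\}
\end{equation}
is a stabilization of $V$.
\end{proposition}

\begin{proof}
Introducing a variable for each intermediate result in the evaluation
of the given polynomials, we may assume that $V$ is defined by
equations of the forms
\begin{equation} \label{eq:elementary}
 x_i + x_j = x_k, \qquad x_i x_j = x_k, \qquad x_i = 1.
\end{equation}

We first pass to a torus. Take invertible variables $y_i$, $y_i'$,
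$z$, $z'$, impose $z^2 + zz' = 0$, and replace the equations
\eqref{eq:elementary} by
\begin{align*}
 (y_i+y_i') z + (y_j+y_j') z + (y_k+y_k') z' &= 0, \\
 (y_i+y_i')(y_j+y_j') + (y_k+y_k') z' &= 0, \\
 (y_i+y_i') z + z z' &= 0
\end{align*}
respectively. Let $Y$ be the resulting scheme. Setting
$x_i = (y_i+y_i')/z$ identifies $Y$ with the locus where
$z \prod_i y_i (x_i z - y_i)$ is invertible, inside the product of $V$
and the affine space with coordinates $z$, $y_i$. Hence $Y$ is a
stabilization of $V$. Rename the variables of $Y$ as $w_i$. After
expanding the brackets, its equations take the form
\begin{equation}
 \sum_{l \in L_e} w_{i(l)} w_{j(l)} = 0,
\end{equation}
where $e$ labels the equations, the index sets $L_e$ are disjoint, and
a monomial may be repeated.

Next we make these equations homogeneous for a grading in which all
variables have distinct weights. Consider the free abelian group on
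symbols $\delta$, $\beta_i$, $\pi_e$, $\chi_e$, $\gamma_l$, $\eta_l$.
For all $i$, $e$ and $l \in L_e$, introduce invertible variables with
the following weights:
\begin{equation} \label{eq:weights}
 \begin{array}{lll}
  b_i : \beta_i, & a_i : \beta_i + \delta, & \\
  d_l : \gamma_l, & c_l : \gamma_l + \eta_l, & \\
  p_e : \pi_e, & p'_l : \pi_e + \eta_l, &
   p''_l : \pi_e + \eta_l + \delta, \\
  q_e : \chi_e, & q'_l : \chi_e - \eta_l, &
   q''_l : \chi_e - \eta_l + \delta.
 \end{array}
\end{equation}
Let $X'$ be defined by the following equations, whose weights are
shown on the right:
\begin{equation} \label{eq:gadget}
 \begin{aligned}
  p_e c_l + p'_l d_l &= 0 && (\pi_e + \gamma_l + \eta_l), \\
  q_e d_l + q'_l c_l &= 0 && (\chi_e + \gamma_l), \\
  p'_l a_{i(l)} + p''_l b_{i(l)} &= 0
   && (\pi_e + \beta_{i(l)} + \eta_l + \delta), \\
  q'_l a_{j(l)} + q''_l b_{j(l)} &= 0
   && (\chi_e + \beta_{j(l)} - \eta_l + \delta), \\
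  \textstyle\sum_{l \in L_e} p''_l q''_l &= 0
   && (\pi_e + \chi_e + 2\delta).
 \end{aligned}
\end{equation}
Put $w_i = a_i/b_i$. The first four equations eliminate $p'_l$,
$q'_l$, $p''_l$, $q''_l$ and give
$p''_l q''_l = p_e q_e w_{i(l)} w_{j(l)}$. Thus $X'$ is the product of
$Y$ and the torus with coordinates $b_i$, $c_l$, $d_l$, $p_e$, $q_e$.

Each left hand side in \eqref{eq:gadget} is the sum of \emph{all}
quadratic monomials of the indicated weight. Indeed, this weight
contains exactly two of the symbols $\beta_i$, $\gamma_l$, $\pi_e$,
$\chi_e$. They determine the two rows of \eqref{eq:weights} from which
the factors are taken, and comparing the coefficients of $\delta$ and
of the $\eta_l$ leaves only the listed monomials.

Finally we replace the weights by integers. Let $M$ be the number of
variables of $X'$, and let $\Sigma$ be the set of sums of two, possibly
equal, weights of variables. We choose a homomorphism $\lambda$ from
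the weight group to $\bZ$ which is injective on $\Sigma$, by assigning
values to the generators one at a time. There are at most $M^4$
non-zero differences of elements of $\Sigma$, and each excludes at
most one value for the last generator which it involves. So the values
can be taken in $[0,M^4]$. Put
\begin{equation}
 W = 21 M^4, \qquad A = 4W + 15,
\end{equation}
and rename the variable of weight $\omega$ as $f_a$ with
$a = A + W + 6 + 7\lambda(\omega)$. These indices are distinct
multiples of $7$ in $[A+6, A+2W+6]$, and we let $G$ be the set of
them. Let $S$ be the set of the sums $a+b$ for the monomials $f_af_b$
in \eqref{eq:gadget}. Then $S \subset [2A+12, 3A-3]$, so that
\eqref{eq:data} holds. By the choice of $\lambda$, the equations in
\eqref{eq:X} are twice those in \eqref{eq:gadget}. Hence $X = X'$.
\end{proof}

\section{Realization spaces}

\begin{proof}[Proof of Theorem \ref{th:main}]
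Take $A$, $G$, $S$ from Proposition \ref{pr:quadratic}, and put
$T = T(A,G,S)$ and $N = 3A+1$. Let $\cX \subset \bA^N$ be the
subscheme defined by
\begin{equation}
 f_k = g_k = 0 \quad (k \in O), \qquad
 f_k \text{ is invertible} \quad (k \in G),
\end{equation}
where $g = 1/f$. Since $f_1 = \dots = f_{A-1} = 0$ on $\cX$, one has
\begin{equation} \label{eq:inverse}
 g_k = -f_k + \sum_{a,b \ge A,\ a+b=k} f_a f_b
 \qquad (1 \le k < 3A).
\end{equation}
For $k < 2A$ this reads $g_k = -f_k$. For $k \in S$, both $a$ and $b$
lie in $[A,2A)$. The coefficients in this range vanish unless the
index is in $G$ or is congruent to $1$, $2$ or $4$ modulo $7$. As $k$
is divisible by $7$ and no two of $1,2,4$ add up to a multiple of $7$,
only the terms with $a,b \in G$ remain. Therefore
\begin{equation}
 \cX \cong X \times \bA^{F \cap [1,N]}.
\end{equation}

The conditions on $C(k,1) = f_k$ and $C(1,k) = \pm g_k$ show that
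$\cR_N(T)$ is a subscheme of $\cX$. All the determinants indexed by
$Z(T)$ vanish identically on $\cX$, by \eqref{eq:dual} and the first
part of Proposition \ref{pr:toeplitz} applied to $f$ and to $g$. So
$\cR_N(T)$ is open in $\cX$.

It remains to see that $\cR_N(T)$ meets the fiber of $\cX$ over every
point of $X$ with values in a field $K$. The $f_k$ with
$k \in F \cap [1,N]$ are coordinates on this fiber. So are the $g_k$
with the same indices, because $g_k + f_k$ is a polynomial in
$f_1, \dots, f_{k-1}$. Moreover $g_k = -f_k \in K^\times$ for
$k \in G$. Let $(m,n) \notin Z(T)$ with $m,n \ge 1$ and
$m+n \le N+1$. We apply the second part of Proposition
\ref{pr:toeplitz} to $C_f(m,n)$ if $n \le m$, and to $C_g(n,m)$ if
$n>m$. It shows that $C_f(m,n)$ is a non-zero polynomial on the fiber.
There are finitely many such polynomials, so their product is
non-zero. Hence $\cR_N(T)$ is a stabilization of $X$, and thus of $V$.
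\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
A non-empty open subset of an affine space over an infinite field has
a rational point. By Theorem \ref{th:main} and Lemma \ref{lm:extend},
the scheme $V$ therefore has a $K$-point if and only if $T$ is a block
structure over $K$. Conversely, determinants have division-free
circuits of polynomial size \cite{Ber84}, and $C \ne 0$ can be written
as $yC = 1$ with a new variable $y$. So every $\cR_N(T)$ is described
by a system of equations of size polynomial in $N$.
\end{proof}

\section{Counting block structures of Pad\'e tables}

In this section we prove the first part of Theorem \ref{th:main2}. By
a theorem of R\'onyai, Babai and Ganapathy \cite{RBG01}, a list of
polynomials in $N$ variables over a field, whose degrees add up to at
most $D$, has at most $\binom{D+N}{N}$ patterns of zeros. The
determinants $C(m,n)$ with $m,n \ge 1$ and $m+n \le N+1$ number at
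most $N^2$ and have degree at most $N$. This gives the upper bound.

For the lower bound, let $\Delta_k$ be the set of $(m,n)$ with
$m,n \ge 1$ and $m+n-1 = k$. When $C(m-1,n-1) \ne 0$, define
\begin{equation}
 E(m,n) = (-1)^{n-1} \frac{C(m,n)}{C(m-1,n-1)}.
\end{equation}
By \eqref{eq:linear}, the difference $E(m,n) - f_k$ depends only on
$f_1, \dots, f_{k-1}$. We call $\Lambda \subset \Delta_k$
\emph{separated} if the values of $E$ on $\Lambda$ are defined,
non-zero and pairwise distinct.

\begin{lemma} \label{lm:separated}
Let $k \ge 3$, and let $f_1 \ne 0, f_2, \dots, f_{k-2} \in K$ be such
that $\Lambda \subset \Delta_{k-2}$ is separated. For all but finitely
many $f_{k-1} \in K$, the values of $E - f_k$ on
\begin{equation}
 \Lambda^+ = \bigl( \Lambda + (1,1) \bigr) \cup \{ (k,1), (1,k) \}
\end{equation}
are defined and pairwise distinct.
\end{lemma}

\begin{proof}
It suffices to show that they are distinct polynomials in $f_{k-1}$.
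We have $E(k,1) - f_k = 0$. The polynomial
$E(1,k) - f_k = -g_k - f_k$ has degree one and leading coefficient
$-2f_1$. For $m,n \ge 2$, Laplace expansion along the last two rows
shows that $C(m,n)$ has degree at most two in $f_{k-1}$, and that the
coefficient of $f_{k-1}^2$ is $C(m-2,n-2)$. Hence for
$(m-1,n-1) \in \Lambda$ the polynomial $E(m,n) - f_k$ is quadratic,
with leading coefficient $-1/E(m-1,n-1)$. These coefficients are
pairwise distinct.
\end{proof}

Start with $f_1 = 1$ and $\Lambda = \Delta_1$. At the $j$-th step,
$\Lambda$ is a separated subset of $\Delta_{2j-1}$ with $j$ elements.
Choose $f_{2j}$ by Lemma \ref{lm:separated}. Then choose any one of
the $j+2$ elements of $\Lambda^+$, and choose $f_{2j+1}$ so that $E$
vanishes there. The other $j+1$ elements form a separated set, with
which we continue.

Two different sequences of chosen elements give different block
structures. Indeed, at the first step where they differ the sets
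$\Lambda^+$ agree, and $C$ vanishes on $\Lambda^+$ only at the chosen
element. With $J = \lfloor (N-1)/2 \rfloor$ we obtain
\begin{equation}
 p_K(N) \ge \prod_{j=1}^{J} (j+2) = \frac{(J+2)!}{2},
\end{equation}
as required.

The following consequence of Lemma \ref{lm:separated} is used in the
next section.

\begin{corollary} \label{cr:generic}
For every $M$ there is a real polynomial $f$ with $f(0)=1$ and the
following property. For $0 \le \mu,\nu < M$ the approximant
$[\mu/\nu]$ has exact type $(\mu,\nu)$, one has $C(\mu,\nu) \ne 0$,
and
\begin{equation}
 f - [\mu/\nu] = c_{\mu\nu} z^{\mu+\nu+1} + O(z^{\mu+\nu+2}),
\end{equation}
where the $c_{\mu\nu}$ with a given value of $\mu+\nu$ are non-zero
and pairwise distinct.
\end{corollary}

\begin{proof}
The sets $\Delta_1$ and $\Delta_2$ are separated for generic $f$,
since $E(1,1) = f_1$, $E(2,1) = f_2$ and $E(1,2) = f_2 - f_1^2$. As
$\Delta_{k-2}^+ = \Delta_k$, Lemma \ref{lm:separated} shows inductively
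that each $\Delta_k$ is separated on a non-empty Zariski open set.
Take $f$ in these sets for all $k \le 2M$. The types are then exact by
Theorem \ref{th:block}. The series $[\mu/\nu]$ agrees with $f$ up to
degree $\mu+\nu$, and its own determinant $C(\mu+1,\nu+1)$ vanishes.
Hence $c_{\mu\nu} = E(\mu+1,\nu+1)$ by \eqref{eq:linear}.
\end{proof}

\section{Counting block structures of Walsh tables}

In this section we prove the second part of Theorem \ref{th:main2}. We
use the following facts from \cite[Chapter 5]{Che66}. A real
continuous function $h$ on $[-1,1]$ has a unique best uniform
approximation of type $(m,n)$. Let $r \ne 0$ be a rational function of
exact type $(\mu,\nu)$ without poles on $[-1,1]$, where $\mu \le m$
and $\nu \le n$. Then $r$ is the best approximation if and only if
$h-r$ takes the values $\pm \| h-r \|$ with alternating signs at
\begin{equation} \label{eq:alternation}
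 \max \{ m+\nu, n+\mu \} + 2
\end{equation}
points. If the best approximation has exact type $(m,n)$, then the
best approximation operator of this type is continuous at $h$.

The upper bound for $w(N)$ is the number of all subsets of the set of
positions. For the lower bound, put $M = \lfloor (N+3)/4 \rfloor$ and
$I = \{ 0, \dots, M-1 \}^2$. For $j = (\mu,\nu) \in I$, write
$d_j = \mu+\nu+1$.

\begin{lemma} \label{lm:visible}
There are $\delta > 0$, rational functions $\rho_j$ of exact type $j$
without poles on $[-\delta,\delta]$, numbers $e_j > 0$, and disjoint
sets $P_j \subset (-\delta,\delta)$ for $j \in I$, with the following
property. The set $P_j$ consists of $d_j+1$ points carrying
alternating signs $\sigma(t)$, and
\begin{equation} \label{eq:visible}
 \sigma(t) \bigl( \rho_l(t) - \rho_j(t) \bigr) > e_j - e_l
 \qquad (t \in P_j,\ l \ne j).
\end{equation}
\end{lemma}

\begin{proof}
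Take $f$ from Corollary \ref{cr:generic}, and let $R_j$ be its Pad\'e
approximants. Choose $\delta$ so that they have no poles in the disk
$|t| \le \delta$. Order $I$ totally so that $d_j$ is non-decreasing,
and $|c_j|$ is non-increasing when $d_j$ is fixed. For $l>j$ we then
have
\begin{equation}
 R_l - R_j = \gamma_{jl} t^{d_j} + O(t^{d_j+1}),
\end{equation}
where $\gamma_{jl}$ is non-zero and has the sign of $c_j$.

Fix $j$ and put $d = d_j$. There are a polynomial $\pi$ of degree less
than $d$ with $\pi(0) = 0$, and $d+1$ non-zero points at which all the
polynomials $\gamma_{jl} s^d + \pi(s)$ with $l>j$ have the same
alternating signs. If $d=1$, take $\pi = 0$ and the points $\pm 1$. If
$d \ge 2$, take
\begin{equation}
 \pi(s) = -L c_j \prod_{i=0}^{d-2} (s-i)
\end{equation}
with $L$ large, the points $-\frac12, \frac12, \dots, d-\frac32$, and
one sufficiently large positive point.

For small $\varepsilon > 0$, let $P_j$ consist of these points
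multiplied by $\varepsilon$, with the same signs. Let $\rho_j$ be the
Pad\'e approximant of type $j$ of
$f(t) - \varepsilon^d \pi(t/\varepsilon)$. Then $\rho_j(0) = 1$. As
$\varepsilon \to 0$, the coefficients of $\rho_j$ tend to those of
$R_j$, and
\begin{equation} \label{eq:limit}
 \varepsilon^{-d} (R_l - \rho_j)(\varepsilon s)
 \longrightarrow \gamma_{jl} s^d + \pi(s) \qquad (l>j).
\end{equation}

We now fix $\varepsilon$ and $e_j$ by induction on $j$, arranging at
each step that
\begin{equation} \label{eq:margin}
 \sigma(t) (R_l - \rho_j)(t) > e_j \qquad (t \in P_j,\ l>j).
\end{equation}
At the step $j$, take $\varepsilon$ so small that the left hand sides
of \eqref{eq:margin} are positive, which is possible by
\eqref{eq:limit}, and that the following hold for all $i<j$:
\begin{itemize}
\item
$P_j$ is disjoint from $P_i$;
\item
$\sigma(t) (\rho_j - \rho_i)(t) > e_i$ for $t \in P_i$, which is
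possible by \eqref{eq:margin} for $i$;
\item
$|\rho_i - \rho_j| < e_i/2$ on $P_j$, which is possible since
$\rho_i(0) = R_j(0)$.
\end{itemize}
Then choose $e_j > 0$ satisfying \eqref{eq:margin} and $e_j < e_i/2$
for all $i<j$. The second condition gives \eqref{eq:visible} when
$l>j$, and the third gives it when $l<j$.
\end{proof}

\begin{proposition} \label{pr:walsh}
For every $I' \subset I$ there is a continuous function on $[-1,1]$
such that, for $(\mu,\nu) \in I$, its best approximations of types
$(2\mu,2\nu)$ and $(2\mu+1,2\nu+1)$ coincide if and only if
$(\mu,\nu) \notin I'$.
\end{proposition}

\begin{proof}
Put $r_j(x) = \rho_j(\delta(2x^2-1))$, which has exact type
$(2\mu,2\nu)$ for $j = (\mu,\nu)$. Let $Q_j$ be the preimage of $P_j$
under $x \mapsto \delta(2x^2-1)$, with one of its two innermost points
removed. It consists of $n_j = 2\mu+2\nu+3$ points with alternating
signs. For large $H$, the functions
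\begin{equation}
 h_- = \max_j (r_j - e_j - H), \qquad
 h_+ = \min_j (r_j + e_j + H)
\end{equation}
satisfy $h_- < h_+$. Choose a continuous function $h$ which equals
$h_\pm$ at the points of $\bigcup_j Q_j$ with sign $\pm$, and lies
strictly between $h_-$ and $h_+$ elsewhere. (This way of prescribing
best approximations is classical for polynomials; compare
\cite{DMS69}.) By \eqref{eq:visible}, one has
$|h - r_j| \le H + e_j$ with equality exactly on $Q_j$, where the
signs alternate. By \eqref{eq:alternation}, the function $r_j$ is the
best approximation to $h$ of both types $(2\mu,2\nu)$ and
$(2\mu+1,2\nu+1)$.

Surround the points of $\bigcup_j Q_j$ by disjoint closed intervals.
Let $x_j$ be the largest point of $Q_j$. Take a continuous function
$\varphi_j$ supported in the interval around $x_j$, with
$0 \le \varphi_j \le 1$ and $\varphi_j(x_j) = 1$, and put
\begin{equation}
 h_\eta = h + \eta \sum_{j \in I'} \sigma(x_j) \varphi_j .
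\end{equation}
We claim that $h_\eta$ has the required property for small $\eta>0$.
If $j \notin I'$, the norm and the extremal points of $h_\eta - r_j$
are those of $h - r_j$, so $r_j$ remains best of both types.

Let $j \in I'$, and suppose that a function $r$ is the best
approximation to $h_\eta$ of both types. Let $U_1, \dots, U_{n_j}$ be
the intervals around the points of $Q_j$ in increasing order, with
signs $\sigma_i$. By continuity of best approximation, $r$ is
uniformly close to $r_j$. It has exact type $(2\mu,2\nu)$, since the
functions of a given smaller type form a closed set. Hence
$h_\eta - r$ alternates at $n_j$ extremal points. Each of them lies in
some $U_i$ and has sign $\sigma_i$, so every $U_i$ contains one.
Writing $H' = \| h_\eta - r \|$, we obtain
\begin{equation} \label{eq:maxima}
 \max_{U_i} \sigma_i (h_\eta - r) = H', \qquad
 \max_{U_i} \sigma_i (h_\eta - r_j) =
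 \begin{cases}
  H + e_j & (i < n_j), \\
  H + e_j + \eta & (i = n_j).
 \end{cases}
\end{equation}
If the maxima of two continuous functions on an interval differ by
$c$, then their difference takes the value $c$. So for each $i < n_j$
the function $\sigma_i (r_j - r)$ takes the value $H' - H - e_j$ on
$U_i$. It follows that $r_j - r$ has at least
$n_j - 2 = 2\mu+2\nu+1$ zeros. Its numerator has degree at most
$2\mu+2\nu$, so $r = r_j$. This contradicts \eqref{eq:maxima}.
\end{proof}

The positions $(m,n) = (2\mu+1,2\nu+1)$ with $(\mu,\nu) \in I$ satisfy
$m+n \le 4M-2 \le N+1$. Proposition \ref{pr:walsh} therefore gives
$w(N) \ge 2^{M^2}$, and the proof of Theorem \ref{th:main2} is
finished.

\end{document}
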